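\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Surpassing the Focusing Limit of a Beam Deflection Measurement with Interferometric Weak Values and Nonclassical Light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a coherent beam of given power and radius, a weak value interferometer and a focusing lens give a split detector the same signal to noise ratio for a beam deflection. We optimize both techniques over all $N$-photon states and show that this equivalence fails by an unbounded factor. For a momentum kick $k$ and an rms beam radius $\sigma$, the optimum of the lossless interferometer is exactly $k\sigma\sqrt{2N(N+2)}$ for even $N$. The optimum of any lens system is asymptotically $3^{9/8}2^{-5/4}k\sigma N^{3/4}$, and we also obtain its dependence on loss. No processing of the counts improves this exponent, and of order $\sqrt N$ pixels are necessary and sufficient to restore Heisenberg scaling. With a Gaussian intensity profile and large $N$, the interferometer exceeds the focusing limit while detecting only $0.42\sqrt N$ photons.
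\end{abstract}

\maketitle

A small deflection of a light beam is usually read by focusing the beam onto a split detector. With laser light, the signal to noise ratio (SNR) of this method is essentially that of an interferometer \cite{Putman}. Starling \textit{et al.}\ \cite{Starling} combined the two, placing a split detector at the dark port of a Sagnac interferometer. They showed that, for a coherent beam of given power and radius, this weak value technique matches the SNR of focusing while detecting only a small part of the light. In this paper we keep their two instruments and their resources, and allow the light to be in any quantum state. The two instruments then have different ultimate limits.

Weak value amplification (WVA) \cite{AAV,Dixon} cannot increase the quantum Fisher information \cite{Tanaka,Ferrie}, and its established benefits concern technical noise and detector saturation \cite{Jordan,Harris}. Its SNR can be raised by recycling the light \cite{Recycle}, by entanglement \cite{Pang}, or by sending squeezed light into the unused port \cite{Zhang}. Such resources also help a conventional measurement, so a fair comparison requires the optimum of each technique.

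For conventional split detection, Fabre \textit{et al.}\ \cite{Fabre} showed that squeezing a ``flipped'' mode reduces the noise, as was later observed \cite{Treps}. Barnett \textit{et al.}\ \cite{Barnett} found that number-correlated states reach the Heisenberg limit, where the SNR is proportional to the photon number $N$. Lyons \textit{et al.}\ \cite{Biphoton} found such scaling with biphotons over a limited range of $N$. However, flipped and half-beam modes are discontinuous at the split, so in a deflection measurement they have infinite rms radius at the mirror. Heisenberg scaling with beams of finite size is known for ideal detector arrays \cite{Tsang} and for homodyne or mode-selective receivers, and optimal probes have recently been found among Gaussian states \cite{Reichert} and two-mode states \cite{Novak}. To our knowledge, the limit of a split detector at a given beam radius has not been determined. We find it here, with its constant, and show that the weak value interferometer surpasses it.

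Consider $N$ photons that each strike a mirror once. Photon $i$, at transverse position $x_i$, acquires the phase $e^{ikx_i}$, where $k>0$ is the momentum kick. The state may be mixed and arbitrarily entangled. The only constraint is the rms beam radius at the mirror,
\begin{equation}
\sum_{i=1}^N\av{x_i^2}=N\sigma^2 .
\label{radius}
\end{equation}
Let $S$ be the difference between the photon numbers sent to the two halves of the detector, $V$ its variance, and $N_d$ the mean of their sum. If each photon is registered independently with probability $\eta$, the recorded difference has mean $\eta\av S$ and variance $\eta^2V+\eta(1-\eta)N_d$. To first order in $k$, the SNR is therefore
\begin{equation}
\R=\frac{k\,|\partial_k\av S|}{\sqrt{V+\gamma N_d}},\qquad \gamma=\frac{1-\eta}{\eta}.
\label{snr}
\end{equation}
In this notation, the result of Ref.~\cite{Starling} is that a lossless coherent Gaussian beam gives
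\begin{equation}
\R_0=\sqrt{8/\pi}\;k\sigma\sqrt N
\label{coherent}
\end{equation}
both with a focusing lens and with WVA at small post-selection probability $P_{ps}=N_d/N$.

We first optimize the interferometer, starting with $\gamma=0$. Its two paths receive opposite kicks and a relative phase $\phi$. A photon at $x$ is thus rotated between the bright port $|b\rangle$ and the dark port $|d\rangle$ through the angle $kx+\phi/2$. We allow light to enter both input ports and absorb $\phi$ into the state $\Psi$. The detector is in the near field or an image plane of the mirror, so
\[
S=\sum_i\sgn(x_i)\,|d\rangle\langle d|_i .
\]
Let $\tau_i=|d\rangle\langle b|_i$ for $x_i>0$ and $\tau_i=|b\rangle\langle d|_i$ for $x_i<0$. The operator $J=\sum_i|x_i|\tau_i$ raises $S$ by one, and the kick acts as $\exp[k(J-J^\dagger)]$. Hence $\partial_k\av S=\av{J+J^\dagger}$.

To bound this slope, purify the state and let $\Psi_s$ be its component with $S=s$. Then $\av J=\sum_s\av{\Psi_{s+1},J\Psi_s}$. Each term is bounded both by $\|\Psi_{s+1}\|\|J\Psi_s\|$ and by $\|\Psi_s\|\|J^\dagger\Psi_{s+1}\|$. Weight these two bounds by the positive parts $(s+1-\av S)_+$ and $(\av S-s)_+$, whose sum is at least one. The Cauchy--Schwarz inequality gives
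\[
|\av J|^2\le V\av{J^\dagger J+JJ^\dagger}.
\]
At fixed positions,
\[
J^\dagger J+JJ^\dagger=\sum_ix_i^2+2\sum_{i\ne j}|x_ix_j|\,\tau_i\tau_j^\dagger .
\]
In the port basis, each row of the last term sums to $2(\sum_{i\in I}|x_i|)(\sum_{i\notin I}|x_i|)$ for some set $I$ of photons. This is at most $\frac12N\sum_ix_i^2$, which therefore bounds the norm of that term. Every state thus obeys $\R\le\R_A$, where
\begin{equation}
\R_A=k\sigma\sqrt{2N(N+2)} .
\label{wva}
\end{equation}

To reach Eq.~(\ref{wva}), let $N=2M$ and take any even intensity profile, with $\bar x=\av{|x|}$. Put $M$ photons in its right half and $M$ in its left half. Let $|l,l'\rangle$ have $l$ dark-port photons on the right and $l'$ on the left. Within the span of these states $J$ has the matrix elements of $\bar xJ_+$, where
\begin{align*}
J_+|l,l'\rangle={}&\sqrt{(l+1)(M-l)}\,|l+1,l'\rangle\\
&+\sqrt{l'(M-l'+1)}\,|l,l'-1\rangle .
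\end{align*}
Take the unit vector $\Omega=\sum_l\alpha_l|l,l\rangle$ with $\alpha_l\propto\binom Mlt^l$. It has $S=0$, and its post-selection probability $P_{ps}=\av l/M$ takes every value in $(0,1)$ as $t>0$ varies. Using $(l+1)\alpha_{l+1}=t(M-l)\alpha_l$, we find that $J_+\Omega$ and $J_+^\dagger\Omega$ both have squared norm
\begin{align*}
q^2&=\sum_l(l+1)(M-l)(\alpha_l+\alpha_{l+1})^2\\
&=M+2\av{l(M-l)}+2\sqrt{\av{l^2}\av{(M-l)^2}}\\
&\ge M+4\av l(M-\av l).
\end{align*}
The last step holds because the square root is at least $\av l(M-\av l)+\mathrm{Var}\,l$. The state
\[
\Psi=\cos\chi\;\Omega+\frac{\sin\chi}{\sqrt2\,q}(J_++J_+^\dagger)\Omega
\]
has $V=\sin^2\chi$ and slope $2\sqrt2\,\bar xq\sin\chi\cos\chi$. In the limit $\chi\to0$ it has the post-selection probability of $\Omega$, and
\begin{equation}
\R\ge2k\bar x\sqrt N\sqrt{1+2NP_{ps}(1-P_{ps})}.
\label{wvaP}
\end{equation}
For a Gaussian profile, the prefactor $2k\bar x\sqrt N$ is exactly $\R_0$. For two narrow lobes at $x=\pm\sigma$ we have $\bar x\to\sigma$, and $P_{ps}=1/2$ then gives Eq.~(\ref{wva}). So $\R_A$ is the exact supremum for even $N$. Heisenberg scaling here needs no discontinuous mode, since the halves of a TEM$_{10}$ profile are continuous and have $\bar x^2=8\sigma^2/3\pi$. It does need the second input port. With one port lit, $\|(J-J^\dagger)\Psi\|^2=N\sigma^2$, and the uncertainty relation gives $\R\le2k\sigma\sqrt N$.

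We now remove the interferometer and place any paraxial lens system between the mirror and the split detector. Define $\theta\in(0,1]$ and $\lambda$ by
\begin{equation}
\lambda=c\,\theta^{3/2}\sqrt N,\quad 1-\theta=\gamma\lambda,\quad c=\frac{3^{9/4}}{2^{5/2}}\approx2.094 .
\label{theta}
\end{equation}
We will show that the supremum of the SNR over all states and all lens systems is
\begin{equation}
\R_f=\sqrt c\;\frac{2\theta^{3/4}}{1+\theta}\;k\sigma N^{3/4}\left[1+O(N^{-1/8})\right],
\label{focus}
\end{equation}
uniformly in the loss. Without loss $\theta=1$, and $\R_f\simeq1.447\,k\sigma N^{3/4}$. The upper bound is explicit for every $N$. With $\epsilon=\sqrt{\lambda/N}\le\sqrt c\,N^{-1/4}$, it reads
\begin{equation}
\R_f^2\le4k^2\sigma^2N\lambda\;\frac{1+3\epsilon+1/(2N)}{(1+\theta-\epsilon/2)^2}.
\label{explicit}
\end{equation}

Our central results are Eqs.~(\ref{wva}) and (\ref{focus}). With the same photon number, beam radius and detector, the lossless interferometer is better than the best focusing measurement by a factor that grows as $0.98N^{1/4}$. For example, at $N=10^4$ a coherent beam gives $\R_0\approx160\,k\sigma$, no state allows focusing to exceed $1800\,k\sigma$, and $\R_A\approx14000\,k\sigma$. The low detected power of WVA can also be kept. By Eq.~(\ref{wvaP}), a Gaussian profile reaches $\R_f$ at large $N$ with only $N_d\simeq(\pi c/16)\sqrt N\approx0.411\sqrt N$ detected photons.

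To derive Eq.~(\ref{focus}), note that a lens system maps a photon with transverse wave number $k_x$ to a detector position that is linear in $x$ and $k_x$. If this position does not depend on $k_x$, there is no signal. Otherwise it is proportional to $y=k_x+\text{const}\times x$. This variable is conjugate to $x$, and the kick shifts it by $k$. The counts depend only on the symmetrized joint density $p(y_1,\dots,y_N)$, so we may replace the state by the real, symmetric wave function $\Psi=\sqrt p$. The convexity inequality for gradients, $|\nabla(\sum_a|\psi_a|^2)^{1/2}|^2\le\sum_a|\nabla\psi_a|^2$ \cite{LiebLoss}, gives
\[
E\equiv\|\nabla\Psi\|^2\le N\sigma^2 .
\]
With the split at $y=0$ we have $S=\sum_is(y_i)$, where $s=\sgn$. If $\rho$ is the mean photon density at the split, then $\partial_k\av S=2\rho$ and
\begin{equation}
\R^2=\frac{4k^2\rho^2}{V+\gamma N}.
\label{ratio}
\end{equation}
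A dilation of $\Psi$ sends $(E,\rho,V)$ to $(t^2E,t\rho,V)$. The problem is thus to find how much ``kinetic energy'' $E$ a Bose gas must spend to suppress its left-right number fluctuations while keeping a high density at the boundary.

Both halves of the derivation use Bogoliubov's method \cite{Bogoliubov} and one identity. For a positive diagonal matrix $\Lambda$ and a real vector $w$,
\begin{align}
e(\Lambda,w)&\equiv\tr\sqrt{\Lambda^2+ww^T}-\tr\Lambda\nonumber\\
&=\frac1\pi\int_0^\infty\ln\Big(1+\sum_j\frac{w_j^2}{\Lambda_j^2+\nu^2}\Big)d\nu .
\label{trace}
\end{align}
This follows from the determinant of a rank-one perturbation and the first of the integrals
\begin{equation}
\begin{split}
\int_0^\infty\ln(1+z\nu^{-2})\,d\nu&=\pi\sqrt z,\\
\int_0^\infty\ln(1+z\nu^{-3/2})\,d\nu&=\frac{2\pi}{\sqrt3}\,z^{2/3}.
\end{split}
\label{ints}
\end{equation}

We begin with the upper bound. It uses number-conserving excitation operators, as in Ref.~\cite{Seiringer}, and an uncertainty relation in the spirit of Ref.~\cite{Pitaevskii}. It makes no assumption of condensation. Let $\hat\psi(y)$ be the field operator, and for real $g$ define
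\[
a(g)=\int g\,\hat\psi\,dy,\qquad D(g)=\int g\,\partial_y\hat\psi\,dy .
\]
Then $\rho=\|\hat\psi(0)\Psi\|^2$, and Bessel's inequality gives $\sum_j\|D(g_j)\Psi\|^2\le E$ for any orthonormal functions $g_j$. Let $u=e^{-|y|}$ and
\[
A=a(u),\quad n_0=\av{A^\dagger A},\quad r=\av{A^\dagger\hat\psi(0)} .
\]
Here $0<n_0\le N$, because $\Psi\ge0$. Integration by parts gives $D(u)=a(su)$ and $D(su)=A-2\hat\psi(0)$. Consequently
\begin{equation}
\|D(su)\Psi\|^2=4\rho-4r+n_0,\quad \sqrt{n_0}\le2\sqrt\rho+\sqrt E .
\label{zero}
\end{equation}

For $j=1,\dots,m$, take $g_j=L^{-1/2}\cos\kappa_jy$ on $[-L,L]$ and zero elsewhere, with $\kappa_j=(j-\frac12)\pi/L$. These functions and $su$ are orthonormal. Put
\[
D_j=D(g_j)=-a(g_j'),\qquad B_j=A^\dagger D_j/\sqrt N .
\]
Since $AA^\dagger\le N$ on states of $N-1$ photons, $\|B_j\Psi\|\le\|D_j\Psi\|$. Therefore
\begin{equation}
E\ge4\rho-4r+n_0+\sum_j\|B_j\Psi\|^2 .
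\label{bessel}
\end{equation}
The $g_j'$ are odd and mutually orthogonal, with norms $\kappa_j$. Also $-a(sg_j')=2L^{-1/2}\hat\psi(0)+D(sg_j)$. This gives $[B_i,B_j]=0$ and the exact commutators
\begin{align}
N[B_i,B_j^\dagger]&=\delta_{ij}\kappa_j^2A^\dagger A-D_j^\dagger D_i,\label{c1}\\
\sqrt N\av{[B_j,S]}&=2rL^{-1/2}+\av{A\Psi,D(sg_j)\Psi}\nonumber\\
&\quad-\av{D(u)\Psi,D_j\Psi}.\label{c2}
\end{align}

Let $Q_j=(B_j+B_j^\dagger)/2$, $P_j=(B_j-B_j^\dagger)/2$ and $Q_0=\sqrt\lambda\,(S-\av S)$. Form the real $m\times(m+1)$ matrix
\[
\Gamma_{ij}=\av{[P_i,Q_j]}=-2\av{P_i\Psi,Q_j\Psi}.
\]
By the Cauchy--Schwarz inequality, its trace norm obeys $\|\Gamma\|_1\le\sum_i\|P_i\Psi\|^2+\sum_j\|Q_j\Psi\|^2$. Moreover $\|B_j\Psi\|^2=\|P_j\Psi\|^2+\|Q_j\Psi\|^2-\Gamma_{jj}$. Hence
\begin{equation}
\sum_j\|B_j\Psi\|^2+\lambda V\ge\|\Gamma\|_1-\sum_{j=1}^m\Gamma_{jj}.
\label{unc}
\end{equation}
By Eq.~(\ref{c1}), the square block of $\Gamma$ is the diagonal matrix $\Lambda_j=n_0\kappa_j^2/(2N)$ minus a positive matrix of trace at most $E/(2N)$. By Eq.~(\ref{c2}) and Bessel's inequality, the remaining column is $w_j=2\epsilon rL^{-1/2}$ plus a vector of length at most $\epsilon(\sqrt{n_0E}+E)$. By Eq.~(\ref{zero}) this length is at most $\epsilon(\rho+3E)$. The right side of Eq.~(\ref{unc}) is therefore at least
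\[
e(\Lambda,w)-E/(2N)-\epsilon(\rho+3E).
\]

The error terms do not depend on $m$ or $L$, so we may let $m\to\infty$ and then $L\to\infty$. The sum in Eq.~(\ref{trace}) tends to $2\lambda r^2(Nn_0)^{-1/2}\nu^{-3/2}$. Fatou's lemma and Eq.~(\ref{ints}) give
\begin{align*}
\liminf e(\Lambda,w)&\ge\frac1{\sqrt3}\Big(\frac{32\lambda^2r^4}{Nn_0}\Big)^{1/3}\\
&=3\theta\,(r^4/n_0)^{1/3}\ge\theta(4r-n_0).
\end{align*}
The equality is what fixes the constant $c$, and the last step is the arithmetic-geometric mean inequality. We insert this in Eq.~(\ref{bessel}). Since $r^2\le\rho n_0$, we have $4r-n_0\le2\rho+N$. Using also $1-\theta=\gamma\lambda$, we obtain
\[
\Big(1+3\epsilon+\frac1{2N}\Big)E+\lambda(V+\gamma N)\ge(2+2\theta-\epsilon)\rho .
\]
This holds for every dilation of $\Psi$, so the resulting quadratic in $t$ has a nonpositive discriminant. With Eq.~(\ref{ratio}), that condition is Eq.~(\ref{explicit}).

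We next construct states that reach this bound. Most photons occupy the mode $u$, and the rest form a squeezed vacuum in the odd modes. Let $f=su$ be the flipped mode, $\Pi=|f\rangle\langle f|$ and $X=a(f)+a(f)^\dagger$. On odd functions define
\[
\omega=-\partial_y^2+\lambda(1-\Pi)+\mu,\qquad\mu=N^{1/4}.
\]
A wide hat will denote the second quantization of a one-photon operator, and $\hat n$ the number of photons in odd modes. We first find a state $\Phi$ of the odd modes with
\begin{equation}
\av{\widehat\omega+\lambda NX^2}_\Phi\le3\theta N+O(N^{7/8}).
\label{bog}
\end{equation}

Solving the differential equation on a half line gives $\av{f,(z-\partial_y^2)^{-1}f}=(1+\sqrt z)^{-2}$. By the rank-one resolvent formula, $G=\av{f,(\omega+i\nu)^{-1}f}$ then satisfies
\[
1/G=1+\mu+i\nu+2\sqrt{\lambda+\mu+i\nu}.
\]
The imaginary part of this expression is at least $\nu$. Its real part is at most $\beta+\sqrt{2\nu}$, where $\beta=1+\mu+2\sqrt{\lambda+\mu}=O(N^{1/4})$. Thus
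\begin{equation}
\Big\langle f,\frac{\omega}{\omega^2+\nu^2}f\Big\rangle=\mathrm{Re}\,G\le\sqrt2\,\nu^{-3/2}+\beta\nu^{-2}.
\label{reG}
\end{equation}
Cut off the spectrum of $\omega$ so high that the part of $f$ above the cutoff has squared norm below $1/(\lambda N)$. Divide the rest into finitely many intervals whose endpoints have ratio at most $1+1/N$. Let $f_j$ be the nonzero spectral components of $f$ in these intervals, and $\Lambda_j$ the mean of $\omega$ in the mode $f_j/\|f_j\|$.

Restricted to these modes, $\widehat\omega+\lambda NX^2$ describes finitely many coupled oscillators. Their ground state energy is $\frac12e(\Lambda,w)$, with $w_j^2=4\lambda N\Lambda_j\|f_j\|^2$. Let $\Phi$ be this ground state with all other modes empty; the empty modes add at most one to the energy. The sum in Eq.~(\ref{trace}) is at most $(1+1/N)\,4\lambda N\,\mathrm{Re}\,G$. Equations (\ref{ints}) and (\ref{reG}) and the subadditivity of $\ln(1+z)$ now give
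\[
\tfrac12e(\Lambda,w)\le\Big(1+\frac1N\Big)\Big[\frac{(4\sqrt2\,\lambda N)^{2/3}}{\sqrt3}+\sqrt{\lambda N\beta}\Big].
\]
The first term in the square brackets equals $3\theta N$, which proves Eq.~(\ref{bog}). Since $\omega\ge\mu$, we also have $\av{\hat n}_\Phi=O(N^{3/4})$.

We turn $\Phi$ into an $N$-photon state with the map of Ref.~\cite{Lewin}. Let $h(n)$ equal one for $n\le N/4$, zero for $n\ge N/2$, and be linear between. If $\Phi_n$ is the $n$-photon part of $\Phi$, set
\begin{equation}
\Psi=\sum_{n\le N/2}h(n)\frac{(A^\dagger)^{N-n}}{\sqrt{(N-n)!}}\,\Phi_n .
\label{trial}
\end{equation}
Markov's inequality gives $\|\Psi\|^2=1-O(N^{-1/4})$. By parity, $\|\nabla\Psi\|^2\le N+\av{\widehat{-\partial_y^2}}_\Phi$. The occupied odd modes vanish at the split and $u(0)=1$, so after normalization $\rho=N-O(N^{3/4})$.

Multiplication by $s$ exchanges $u$ and $f$, and maps odd modes orthogonal to $f$ into empty even modes. So $S\Psi$ is a sum of two orthogonal vectors. The one containing a new even mode has squared norm at most $\av{\widehat{1-\Pi}}_\Phi$. The other corresponds to
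\[
\big[\sqrt{N-\hat n}\;a(f)+a(f)^\dagger\sqrt{N-\hat n}\,\big]h(\hat n)\Phi .
\]
Moving the functions of $\hat n$ to the left changes them by $O(N^{-1/2})$. This vector therefore equals $\sqrt{N-\hat n}\,h(\hat n)X\Phi$ plus a remainder of norm $O(N^{-1/2}\av{\hat n+1}_\Phi^{1/2})=O(N^{-1/8})$. Its norm is at most $\sqrt N\|X\Phi\|+O(N^{-1/8})$. Adding these estimates and using Eq.~(\ref{bog}), the normalized state has $E+\lambda V\le(1+3\theta)N+O(N^{7/8})$. Equivalently,
\[
E+\lambda(V+\gamma N)\le2(1+\theta)N+O(N^{7/8}).
\]
The product of the two terms on the left is at most a quarter of the square of their sum. Equation (\ref{ratio}) then gives
\[
\R^2\ge\frac{4k^2\lambda E}{(1+\theta)^2}\left[1-O(N^{-1/8})\right].
\]
This inequality is invariant under dilation. Dilating to $E=N\sigma^2$ completes the proof of Eq.~(\ref{focus}).

One might hope to evade Eq.~(\ref{focus}) by nonlinear processing of the counts, or by adding pixels. Consider a detector with $K$ edges $z_1,\dots,z_K$, and hence $K+1$ pixels. For any function $T$ of the counts, let $\R_T=k|\partial_k\av T|/\Delta T$, where $\Delta T$ is its standard deviation. The maximum of $\R_T^2/k^2$ over $T$ is the Fisher information. We claim that
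\begin{equation}
\frac2{25}KN^{3/2}\le\sup\frac{\R_T^2}{k^2\sigma^2}\le32\,KN^{3/2},
\label{pixels}
\end{equation}
where the supremum is over states, edges and $T$. The upper bound holds for all $N$ and $K$, and with loss, which only randomizes the counts. The lower bound holds without loss for all large $N$ and all $K\le\sqrt N$. The exponent $3/4$ is thus a property of the split detector itself, and Heisenberg scaling is possible precisely when $K$ is at least of order $\sqrt N$.

For the upper bound, observe that $\partial_k\av T=-\int T\dv(pv)$ with $v=(1,\dots,1)$. By the Cauchy--Schwarz inequality, $\R_T^2\le4k^2NE$. This proves the claim when $m\equiv4K\sqrt N\ge N$, so assume $m<N$, which implies $m>16K^2$. Because $T$ is piecewise constant, the integral depends only on the value of $v_i$ on the hyperplanes $y_i=z_j$. We may therefore use a velocity field that moves only about $m$ photons, those nearest to the edges.

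Let $d_i=\delta+\min_j|y_i-z_j|$ with $\delta>0$. Define $v$ and a length $\xi(y_1,\dots,y_N)$ by
\begin{equation}
v_i=\min(1,\xi/d_i),\qquad\sum_iv_i^2=m .
\label{field}
\end{equation}
The length $\xi$ is bounded below by $\delta\sqrt{m/N}$. It is monotone and homogeneous in the $d_i$, and hence locally Lipschitz. Let $I=\{i:d_i>\xi\}$ and $m_I=\sum_{i\in I}v_i^2$. For $i,j\in I$, implicit differentiation gives
\[
\frac{\partial\xi}{\partial d_j}=\frac{v_j^3}{m_I},\qquad
\frac{\partial v_i}{\partial d_j}=-\Big(\delta_{ij}-\frac{v_iv_j}{m_I}\Big)\frac{v_j^2}{\xi},
\]
and the other derivatives vanish almost everywhere. Thus $\sum_j|\partial_j\xi|\le1$, where $\partial_j=\partial/\partial y_j$. The Jacobian $v'=(\partial_jv_i)$ has operator norm at most $1/\xi$ and squared Hilbert--Schmidt norm at most $m/\xi^2$.

At almost every point of the hyperplane $y_i=z_j$, no other photon is on an edge. There $\xi$ stays positive as $\delta\to0$, because $m>1$, and so $v_i\to1$. By dominated convergence, $-\int T\dv(pv)\to\partial_k\av T$. It therefore suffices to bound $F=\int[\dv(pv)]^2/p$ uniformly in $\delta$, since $\R_T^2\le k^2\limsup_{\delta\to0}F$. Two integrations by parts give
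\begin{align}
F&=4\|v\cdot\nabla\Psi\|^2+4\av{\Psi,(v'v)\cdot\nabla\Psi}\nonumber\\
&\quad+2\av{\tr v'^2}-\av{(\dv v)^2}\nonumber\\
&\le4mE+4\sqrt{mHE}+2mH,
\label{F}
\end{align}
where $H=\av{\xi^{-2}}$. The identity contains only first derivatives of $v$, so it extends from smooth to bounded Lipschitz fields by mollification.

We bound $H$ by the usual vector field argument for Hardy inequalities. Let $\zeta(t)=\int_0^t\min(1,\tau^{-2})\,d\tau$, so that $|\zeta|\le2$ and $|\zeta+t\zeta'|\le2$. Set
\[
W_i=\frac1\xi\sum_{j=1}^K\zeta\Big(\frac{y_i-z_j}{\xi}\Big).
\]
The explicit dependence on the $y_i$ contributes at least $\sum_iv_i^2/\xi^2=m/\xi^2$ to $\dv W$. The dependence through $\xi$ contributes at least $-2K/\xi^2$. Since $|W|\le2K\sqrt N/\xi$,
\[
(m-2K)H\le\av{\dv W}=-2\av{\Psi,W\cdot\nabla\Psi}\le m\sqrt{HE}.
\]
As $2K<m/8$, this gives $H\le(8/7)^2E$. Using $\sqrt m<m/4$ in Eq.~(\ref{F}), we find $F\le8mE$, which is the upper bound in Eq.~(\ref{pixels}).

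For the lower bound we use a superposition of two product states, of the NOON type used in centroid measurements \cite{Tsang}. Put $z_j=-1+(2j-1)/K$, $\Delta=N^{-1/2}$ and $\vartheta=\sqrt{K\Delta}\le1$. Let $\varphi(y)$ be odd and continuous, with slope $1/\vartheta$ where $|y-z_j|\le\Delta$ for some $j$ and zero slope elsewhere. Let $\bar\varphi$ be the odd step function that jumps by $2\vartheta/K$ at each edge, so that $\bar\varphi=\varphi$ off the ramps. With $U(y)=3^{-1/2}\min(1,e^{1-|y|})$, take
\begin{align*}
\Psi&=\sqrt2\,\sin\Big[\frac\pi4+\frac12\sum_i\varphi(y_i)\Big]\prod_iU(y_i),\\
T&=\cos\sum_i\bar\varphi(y_i).
\end{align*}
By parity, $\Psi$ is normalized and $\sigma^2=\int(U'^2+U^2\varphi'^2/4)\,dy=1/2$. The part of $\av T$ that is odd in $k$ equals $\frac12\mathrm{Im}(Z_+^N+Z_-^N)$, where
\[
Z_\pm(k)=\int U(y)^2e^{i[\varphi(y)\pm\bar\varphi(y+k)]}dy .
\]
At $k=0$ both numbers are real, and direct integration gives
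\begin{gather*}
Z_-\ge1-\frac1{9N},\qquad |Z_+|\le\frac{2+|\cos2\vartheta|}3\le1-\frac{\vartheta^2}6,\\
Z_-'=-\tfrac23iK\sin(\vartheta/K),\qquad|Z_+'|\le|Z_-'| .
\end{gather*}
Since $\vartheta^2\ge N^{-1/2}$, we have $Z_+^{N-1}\to0$ uniformly in $K$, while $Z_-^{N-1}\ge8/9$. Hence $|\partial_k\av T|\ge N\vartheta/5$ for large $N$. The variance of $T$ is at most one, so this is the lower bound in Eq.~(\ref{pixels}). A dilation gives any other $\sigma$.

We now turn to the effect of loss on the comparison. For $\gamma\sqrt N\gg1$, Eq.~(\ref{focus}) tends to $2k\sigma\sqrt{N/\gamma}$, which is the general bound for lossy phase measurements \cite{Escher,Demkowicz} applied to the phase $kx$. Focusing comes within a constant factor of this bound only when $N$ is at least of order $\gamma^{-2}$. For the interferometer, take the state above with $t=1$ and $\chi=\pi/4$. It has $V=1/2$ and, by symmetry, $N_d=N/2$. Equation (\ref{snr}) gives
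\begin{equation}
\R\ge k\bar x\sqrt{\frac{N(N+2)}{1+\gamma N}},
\end{equation}
which comes within a constant factor of the loss bound when $N$ is only of order $\gamma^{-1}$. The advantage of the interferometer is therefore large throughout $1\ll N\ll\gamma^{-2}$, and bounded for brighter beams.

These results are limits of principle. They assume a fixed photon number and a single pass, and we have not given a way to prepare the optimal states. The supremum in Eq.~(\ref{wva}) is approached as $\chi\to0$, where the linear range of the signal shrinks; the choice $\chi=\pi/4$ costs a factor $\sqrt2$. The interferometer states adapt those of Yurke \textit{et al.}\ \cite{Yurke} and Holland and Burnett \cite{Holland}, and the factor $N(N+2)$ is familiar from twin-Fock phase measurements. The exponent $3/4$ also occurs when a laser beam is mixed with squeezed vacuum \cite{Caves}. There it reflects the choice of state, whereas Eq.~(\ref{focus}) limits every state. The constants in Eq.~(\ref{pixels}) are not optimized.

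In summary, the equal performance of focusing and interferometric weak values found for coherent beams does not extend to general quantum light. The quantum Cram\'er--Rao bound $\R\le2k\sigma N$ is the same for both instruments, so there is no conflict with Refs.~\cite{Tanaka,Ferrie}. They differ in how much of it two pixels can extract. In a focal plane, quiet counts require correlations that are sharp at the split, and these enlarge the beam at the mirror. The interferometer converts the deflection into a power imbalance in the image of the mirror, where such correlations cost no beam radius. It thereby offers (1) Heisenberg scaling with a split detector, (2) an SNR above the focusing limit with a vanishing fraction of the light detected, and (3) an approach to the loss limit, up to a constant factor, with quadratically fewer photons. Equations (\ref{focus}) and (\ref{pixels}) use only the conjugacy of $x$ and $y$, so they also limit the measurement of a time delay with a given bandwidth and a finite number of time bins.

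\begin{thebibliography}{99}
\bibitem{Putman} C. A. J. Putman, B. G. de Grooth, N. F. van Hulst, and J. Greve, J. Appl. Phys. \textbf{72}, 6 (1992).
\bibitem{Starling} D. J. Starling, P. B. Dixon, A. N. Jordan, and J. C. Howell, Phys. Rev. A \textbf{80}, 041803(R) (2009); arXiv:0910.2410.
\bibitem{AAV} Y. Aharonov, D. Z. Albert, and L. Vaidman, Phys. Rev. Lett. \textbf{60}, 1351 (1988).
\bibitem{Dixon} P. B. Dixon, D. J. Starling, A. N. Jordan, and J. C. Howell, Phys. Rev. Lett. \textbf{102}, 173601 (2009).
\bibitem{Tanaka} S. Tanaka and N. Yamamoto, Phys. Rev. A \textbf{88}, 042116 (2013).
\bibitem{Ferrie} C. Ferrie and J. Combes, Phys. Rev. Lett. \textbf{112}, 040406 (2014).
\bibitem{Jordan} A. N. Jordan, J. Mart\'inez-Rinc\'on, and J. C. Howell, Phys. Rev. X \textbf{4}, 011031 (2014).
\bibitem{Harris} J. Harris, R. W. Boyd, and J. S. Lundeen, Phys. Rev. Lett. \textbf{118}, 070802 (2017).
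\bibitem{Recycle} K. Lyons, J. Dressel, A. N. Jordan, J. C. Howell, and P. G. Kwiat, Phys. Rev. Lett. \textbf{114}, 170801 (2015).
\bibitem{Pang} S. Pang, J. Dressel, and T. A. Brun, Phys. Rev. Lett. \textbf{113}, 030401 (2014).
\bibitem{Zhang} C. Zhang \textit{et al.}, arXiv:2311.16622.
\bibitem{Fabre} C. Fabre, J. B. Fouet, and A. Ma\^itre, Opt. Lett. \textbf{25}, 76 (2000).
\bibitem{Treps} N. Treps \textit{et al.}, Phys. Rev. Lett. \textbf{88}, 203601 (2002).
\bibitem{Barnett} S. M. Barnett, C. Fabre, and A. Ma\^itre, Eur. Phys. J. D \textbf{22}, 513 (2003).
\bibitem{Biphoton} K. Lyons, S. Pang, P. G. Kwiat, and A. N. Jordan, arXiv:1604.06856.
\bibitem{Tsang} M. Tsang, Phys. Rev. Lett. \textbf{102}, 253601 (2009).
\bibitem{Reichert} M. Reichert, M. Sanz, and N. Fabre, arXiv:2603.24778.
\bibitem{Novak} B. Nov\'ak, P. Colomer, J. Zhang, E. K\"ose, and M. Gessner, arXiv:2611.08427.
\bibitem{LiebLoss} E. H. Lieb and M. Loss, \textit{Analysis}, 2nd ed. (American Mathematical Society, Providence, 2001), Theorem 7.8.
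\bibitem{Bogoliubov} N. N. Bogoliubov, J. Phys. (USSR) \textbf{11}, 23 (1947).
\bibitem{Seiringer} R. Seiringer, Commun. Math. Phys. \textbf{306}, 565 (2011).
\bibitem{Pitaevskii} L. Pitaevskii and S. Stringari, J. Low Temp. Phys. \textbf{85}, 377 (1991).
\bibitem{Lewin} M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. \textbf{68}, 413 (2015).
\bibitem{Escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. \textbf{7}, 406 (2011).
\bibitem{Demkowicz} R. Demkowicz-Dobrza\'nski, J. Ko{\l}ody\'nski, and M. Gu\c{t}\u{a}, Nat. Commun. \textbf{3}, 1063 (2012).
\bibitem{Yurke} B. Yurke, S. L. McCall, and J. R. Klauder, Phys. Rev. A \textbf{33}, 4033 (1986).
\bibitem{Holland} M. J. Holland and K. Burnett, Phys. Rev. Lett. \textbf{71}, 1355 (1993).
\bibitem{Caves} C. M. Caves, Phys. Rev. D \textbf{23}, 1693 (1981).
\end{thebibliography}

\end{document}
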